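# Almost-Linear Coresets for $\ell_p$ Regression on Sparse Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider row sampling for $\ell_p$ regression, the problem of minimizing $\|\mathbf A\mathbf x-\mathbf b\|_p$ for $\mathbf A\in\mathbb R^{n\times d}$. When $p>2$, a general matrix needs $d^{p/2}$ sampled rows. For matrices with $s$ nonzero entries per row, the best previous bound was about $\min(d^s,d^{p/2})$. We prove that for all fixed $s$ and $p\ge2$, a sample of $d^{1+o(1)}\varepsilon^{-p}\operatorname{polylog}n$ rows gives a $(1+\varepsilon)$-approximation. The entries are arbitrary real numbers, the sample is found in polynomial time, and the exponents of $d$ and $\varepsilon$ are optimal. For a sparse matrix plus a matrix of rank $k$, the optimal size at constant accuracy is $d+k^{p/2}$, up to subpolynomial factors. We also obtain almost-linear bounds for combinations of Vandermonde and sparse matrices, under a weak conditioning assumption. The main step extends graph spanners to all sparse matrices: some $d^{1+o(1)}$ rows express every other row with coefficients of $\ell_1$ norm $d^{o(1)}$.

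## 1 Introduction

In $\ell_p$ regression, the input is a matrix $\mathbf A\in\mathbb R^{n\times d}$, a vector $\mathbf b\in\mathbb R^n$ and an accuracy $\varepsilon$. The task is to find $\widehat{\mathbf x}$ with
$$\|\mathbf A\widehat{\mathbf x}-\mathbf b\|_p\le(1+\varepsilon)\min_{\mathbf x}\|\mathbf A\mathbf x-\mathbf b\|_p .$$
When $n\gg d$, it pays to discard most of the rows first. A *sampling matrix* $\mathbf T\in\mathbb R^{m\times n}$ selects and rescales $m$ rows. We call it an *$\varepsilon$-coreset* if
$$(1-\varepsilon)\|\mathbf A\mathbf x-\mathbf b\|_p\le\|\mathbf T(\mathbf A\mathbf x-\mathbf b)\|_p\le(1+\varepsilon)\|\mathbf A\mathbf x-\mathbf b\|_p\qquad\text{for all }\mathbf x.$$
Lewis weight sampling gives coresets with about $d^{\max(1,p/2)}$ rows [BLM89, CP15], and this exponent is optimal for general matrices [FLM77, LWW21].

Meyer, Musco, Musco, Woodruff and Zhou [MMM+22] showed that structure in $\mathbf A$ can remove $p$ from the exponent of $d$. For a single Vandermonde matrix their bound is nearly linear in $d$. For their other classes, a parameter of the structure appears in the exponent instead. Call a matrix *$s$-sparse* if each row has at most $s$ nonzero entries. Their bounds are about $d^s(k+s)^p$ for an $s$-sparse matrix plus a matrix of rank $k$, $d^{s+1}$ for a Vandermonde matrix plus an $s$-sparse matrix, and $d^q$ for $q$ Vandermonde blocks.

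Sparse rows arise from categorical features, spline bases and discretized differential operators. Yet for $s=4$ and $p=8$, the structured bound and the general bound are both $d^4$, which is the order of the number of possible supports. We show that the correct exponent is $1$ for every fixed $s$ and $p$.

### 1.1 Our Contributions

Throughout, $p\ge2$, $s$, $q$ and $\tau\in(0,1)$ are fixed, and implicit constants may depend on them. Our main result covers sparse matrices, which are the case $k=0$, and their low-rank perturbations.

**Theorem 1.1.** *Let $\mathbf A=\mathbf K+\mathbf S\in\mathbb R^{n\times d}$, where $\mathbf K$ has rank at most $k$ and $\mathbf S$ is $s$-sparse. For every $\mathbf b\in\mathbb R^n$ and $\varepsilon\in(0,1)$, a polynomial-time algorithm computes, with high probability, an $\varepsilon$-coreset with*
$$m=O\!\left(d^{\tau}\,\frac{d+k^{p/2}}{\varepsilon^{p}}\,\log^{3p/2}n\right)$$
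*rows. The algorithm does not need the decomposition of $\mathbf A$.*

Solving the sampled problem then gives a $(1+O(\varepsilon))$-approximate solution. Theorem 1.1 rests on a structural result for $p=\infty$.

**Theorem 1.2.** *For all sufficiently large $d$, every $s$-sparse $\mathbf A\in\mathbb R^{n\times d}$ has a submatrix $\mathbf A'$ of at most $d^{1+\tau}$ rows such that*
$$\|\mathbf A'\mathbf x\|_\infty\le\|\mathbf A\mathbf x\|_\infty\le \exp\!\big((\log\log d)^{2s+2}\big)\,\|\mathbf A'\mathbf x\|_\infty\qquad\text{for all }\mathbf x .$$
*It can be found in expected polynomial time.*

For general matrices, polynomially many rows can incur distortion $\Omega(\sqrt{d/\log d})$. Some distortion is needed for sparse matrices too. If the rows are the indicator vectors of all $s$-sets, then distortion below $s/(s-1)$ requires all $\binom ds$ of them. Applied to the $(s+1)$-sparse matrix $[\mathbf A\mid\mathbf b]$, the theorem gives a $d^{o(1)}$-approximation to $\ell_\infty$ regression from $d^{1+\tau}$ rows.

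Theorem 1.1 is nearly optimal. The term $k^{p/2}$ is needed even when $\mathbf S=0$, since embedding $\ell_2^k$ into $\ell_p^m$ with constant distortion requires $m=\Omega(k^{p/2})$ [FLM77]. The term $d\varepsilon^{-p}$ is needed even when $\mathbf K=0$.

**Theorem 1.3.** *There is a $2$-sparse matrix with $d$ columns for which every $\varepsilon$-coreset, with $\mathbf b=0$, has $\Omega(d\min(\varepsilon^{-p},d))$ rows.*

Finally, we allow Vandermonde components. Let $\mathbf V_1,\dots,\mathbf V_q\in\mathbb R^{n\times d}$ be Vandermonde matrices with arbitrary real nodes, let $\mathbf S\in\mathbb R^{n\times d}$ be $s$-sparse, and put $\mathcal W=\sum_l\operatorname{col}\mathbf V_l+\operatorname{col}\mathbf S$. Let $\kappa\ge1$ be such that every $f\in\mathcal W$ can be written as $f=\sum_l v_l+g$ with $v_l\in\operatorname{col}\mathbf V_l$, $g\in\operatorname{col}\mathbf S$ and $\sum_l\|v_l\|_2\le\kappa\|f\|_2$. Thus $\kappa$ measures cancellation between the column spaces. It does not depend on the condition numbers of the individual matrices.

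**Theorem 1.4.** *Suppose $\operatorname{col}\mathbf A\subseteq\mathcal W+\operatorname{col}\mathbf K$, where $\mathbf K$ has rank at most $k$, and suppose $\log(n\kappa)\le2^{\sqrt{\log d}}$. Then the conclusion of Theorem 1.1 holds for $\mathbf A$, with the same algorithm.*

| Input | Previous bound [CP15, MMM+22] | This paper | Lower bound |
|---|---|---|---|
| $s$-sparse | $\min(d^s,d^{p/2})$ | $d^{1+o(1)}$ | $d$ |
| rank $k$ plus $s$-sparse | $\min(d^sk^p,d^{p/2})$ | $d^{o(1)}(d+k^{p/2})$ | $d+k^{p/2}$ |
| Vandermonde plus $s$-sparse | $\min(d^{s+1},d^{p/2})$ | $d^{1+o(1)}$ † | $d$ |
| $q$ Vandermonde blocks | $\min(d^q,d^{p/2})$ | $d^{1+o(1)}$ † | $d$ |

*Table 1: Coreset sizes at constant accuracy, omitting logarithms. Entries marked † use the assumption on $n\kappa$, which the earlier bounds do not need.*

These are asymptotic results about sample size. The constants grow very quickly with $s$ and $1/\tau$, and we have not optimized the running time.

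### 1.2 Overview of our Techniques

**One short dependency suffices.** The main task is to show that among any $d^{1+\tau}$ sparse rows, one is a combination of the others with coefficients of small $\ell_1$ norm. For the incidence matrix of a graph, a short cycle gives such a combination. For general sparse rows, all small subsets may be linearly independent, so the combination may have to use many rows. We obtain it from a row of the orthogonal projection $P$ onto the column space of a reweighted matrix. We need $P$ to have a small diagonal and rows of small $\ell_1$ norm. The matrix may have singular values at arbitrarily many scales, so we cannot approximate $P$ by a low-degree polynomial in $\mathbf A\mathbf A^\top$.

**Regularizing the sparsity pattern.** Give each row $s$ slots, one for each variable it reads. Each set $T$ of slots groups the rows into cells, which are connected through shared variables in those slots. We pass to a subset of the rows on which, for all $T$ at once, small sets expand within their cells. A product of suitably bounded matrices that together involve all the slots of $T$ then spreads mass within each cell. Its $O(\log\log d)$-th power has uniformly small entries.

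**Building an orthonormal basis by inclusion and exclusion.** By induction on $T$, we construct an isometry onto the span of the columns in the slots of $T$. An alternating sum of the isometries for the proper subsets of $T$ is nearly an isometry, because every error term that omits a slot of $T$ cancels. By the spreading property, only a few singular values are far from $1$. The polar decomposition resets them to $1$, however small they are. This is why no condition number appears.

**Choosing row weights by a fixed point.** The few new basis vectors could be concentrated on a few rows, which would break the next step of the induction. We show that this does not happen for an average row. Brouwer's theorem then gives row weights under which it happens for no row.

**From dependencies to coresets.** Averaging short dependencies bounds the $\ell_p$ sensitivities. We then repeatedly subsample the rows of low sensitivity.

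### 1.3 Related Work

The closest work is [MMM+22], whose bounds come from the rank of tensor powers of the rows. Woodruff and Yasuda [WY23] restated those bounds in terms of the total sensitivity $\mathfrak S$. They also showed that sensitivity sampling needs about $\mathfrak S^{2-2/p}$ rows. Block Vandermonde regression was studied earlier in [ASW13]. For general matrices, recent work includes lower bounds by Li [Li26] and linear-size $\ell_1$ sparsifiers by Reis and Rothvoss [RR26].

For weighted incidence matrices of graphs, Theorem 1.2 holds with constant distortion by the classical spanner theorem [ADD+93]. Spanners were used for spectral sparsification in [KX16] and for $\ell_p$ objectives on graphs in [ABKS21]. Barak, Dvir, Wigderson and Yehudayoff [BDWY11] used matrix scaling to bound the rank of sparse matrices with arbitrary entries, assuming small overlaps between columns. Kelner, Koehler, Meka and Rohatgi [KKMR23] studied ill-conditioned sparse combinations in sparse linear regression. Brakensiek and Guruswami [BG25] derived sparsifiers from redundancy for constraint satisfaction problems.

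Several ingredients adapt known ideas. Lemma 2.2 is in the spirit of the graph decompositions of [ABS10]. The expansion over subsets in Lemma 2.4 follows the Hoeffding decomposition and the graded algebras of $N$-body theory, where fully connected terms are compact [ABG96]. The sampling step in the proof of Theorem 1.2 follows Clarkson [Cla95]. Repeated halving goes back to [BLM89] and was combined with sensitivities in [WY23]. Covering estimates like the one in Lemma 3.2 appear in [Zha02].

### 1.4 Preliminaries on Sensitivities

Logarithms are natural. A matrix is *$(s,r)$-sparse on $d$ blocks* if its columns are divided into $d$ blocks of size at most $r$ and each row is supported on at most $s$ blocks. Thus $s$-sparse means $(s,1)$-sparse.

A vector $\mathbf a$ is *$R$-spanned* by vectors $\mathbf a_j$ if $\mathbf a=\sum_jy_j\mathbf a_j$ with $\|y\|_1\le R$. By the separation theorem, this holds exactly when $|\langle\mathbf a,\mathbf x\rangle|\le R\max_j|\langle\mathbf a_j,\mathbf x\rangle|$ for all $\mathbf x$.

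**Definition 1.5.** The *sensitivity* of row $i$ is $\sigma_i(\mathbf A)=\max\{|f_i|^p: f\in\operatorname{col}\mathbf A,\ \|f\|_p\le1\}$.

Sensitivities do not decrease when other rows are deleted or when the column space grows. For a nonzero row, $1/\sigma_i=\min\{\|\mathbf A\mathbf x\|_p^p:\langle\mathbf a_i,\mathbf x\rangle=1\}$, which can be approximated in polynomial time [AKPS19]. We use one standard consequence of Lewis weights.

**Theorem 1.6** (see [WY23]). *For $p\ge2$, the sensitivities of a matrix of rank at most $k$ sum to at most $k^{p/2}$.*

## 2 $\ell_\infty$ Regression on Sparse Matrices

This section proves the following statement and deduces Theorem 1.2.

**Theorem 2.1.** *Let $d$ be sufficiently large in terms of $s$ and $\tau$, let $1\le r\le e^{\sqrt{\log d}}$, and put*
$$R=(r\log d)^{(\log\log d)^{2s}}=d^{o(1)}.$$
*Among any $\lceil d^{1+\tau}\rceil$ rows of an $(s,r)$-sparse matrix on $d$ blocks, one is $R$-spanned by the others.*

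During its proof, $n=\lceil d^{1+\tau}\rceil$. Make $s$ copies of the variables, and let each row read its $l$-th block from the $l$-th copy, padding with zeros where needed. A dependency among the new rows is also one among the old rows. So we may assume
$$\langle\mathbf a_i,\mathbf x\rangle=\sum_{l=1}^s\langle a_{i,l},x_{l,j_l(i)}\rangle,\qquad a_{i,l},\,x_{l,j}\in\mathbb R^r,$$
with *labels* $j_l(i)\in[d]$. The letters $T,U,V$ denote nonempty subsets of $[s]$. Set
$$\eta=\frac{\tau}{2^{s+1}},\qquad \lambda=\frac{2+\eta}{4+\eta},\qquad \gamma_m=(2\lambda-1)^m,\qquad L=\log^4d,\qquad t=\lceil\gamma_s^{-1}\log\log d\rceil .$$
Note that $1/4>\gamma_1>\dots>\gamma_s>0$.

### 2.1 Regularizing the Sparsity Pattern

The first lemma uses only the labels.

**Lemma 2.2.** *There are a nonempty set $\Omega\subseteq[n]$, numbers $\Delta_T\in[d^{\tau/2},n]$, and for each $T$ a partition of $\Omega$ into "$T$-cells", with the following properties.*

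*(a) The $\{l\}$-cells are the level sets of $j_l$ on $\Omega$. If $U\subseteq T$, then each $U$-cell lies in a $T$-cell.*

*(b) Each $T$-cell has at most $\Delta_T$ rows. Each $\{l\}$-cell has at least $\Delta_{\{l\}}/L$ rows.*

*(c) Let $U\cup V=T$. Let $\phi\ge0$ be a function on the $U$-cells with sum at most $\Delta_T/\Delta_U$, and let $\psi\ge0$ be a function on the $V$-cells with sum at most $\Delta_T/\Delta_V$. Write $\phi_i,\psi_i$ for their values on the cells containing $i$. Then*
$$\sum_{i\in\Omega}(\phi_i\psi_i)^\lambda\le L\Delta_T .$$

*Proof.* For a nonempty $\Omega'\subseteq[n]$, join two of its rows if they have the same label $j_l$ for some $l\in T$. Let $\Delta_T(\Omega')$ be the size of the largest component. There are at most $d$ components, so $1\le|\Omega'|/\Delta_T(\Omega')\le d$. Choose $\Omega_0$ to maximize
$$\Phi(\Omega')=|\Omega'|\prod_T\big(|\Omega'|/\Delta_T(\Omega')\big)^\eta ,$$
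and put $N=|\Omega_0|$ and $\Delta_T=\Delta_T(\Omega_0)$. Since $\Phi([n])\ge n$, we have $N\ge nd^{-\tau/2}$, and hence $\Delta_T\ge N/d\ge d^{\tau/2}$.

If $\Omega'\subseteq\Omega_0$ and $\Delta_T(\Omega')\le\delta\Delta_T$ for some $T$, then $1\ge\Phi(\Omega')/\Phi(\Omega_0)\ge(|\Omega'|/N)^2\delta^{-\eta}$. That is,
$$|\Omega'|\le\delta^{\eta/2}N.\tag{1}$$

We obtain $\Omega$ by deleting rows from $\Omega_0$. The $T$-cells are the nonempty intersections of the surviving set with the components of $\Omega_0$ for $T$. This gives (a) and the upper bound in (b).

Let $T=U\cup V$. For a family $\mathcal F$ of $U$-cells and a family $\mathcal G$ of $V$-cells, put $\alpha=|\mathcal F|\Delta_U/\Delta_T$ and $\beta=|\mathcal G|\Delta_V/\Delta_T$. Let $e(\mathcal F,\mathcal G)$ count the surviving rows that lie in a cell of each family. Put $L_1=8\cdot4^s(1+\log_2n)$.

For each $U,V$ and each power of two $\delta\in[1/n,1]$, repeat the following step while possible. Find families with $\alpha,\beta\le\delta$ and $e(\mathcal F,\mathcal G)>L_1\delta^{1+\eta/2}\Delta_T$. Record the rows counted by $e(\mathcal F,\mathcal G)$ as a *piece*, and delete all rows in all cells of $\mathcal F$ and $\mathcal G$.

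A piece has at most $\delta\Delta_T$ rows, and a step deletes at most $2\delta\Delta_T$ rows. Two pieces recorded for the same triple $(U,V,\delta)$ share no label $j_l$ with $l\in T$. So (1) applies to the union of these pieces, and the triple takes at most $N/(L_1\delta\Delta_T)$ steps. It therefore deletes at most $2N/L_1$ rows. All triples together delete at most $N/4$.

Next define the constant $\delta_0$ by $\delta_0^{\eta/2}=1/(4s)$. For each $l$, delete the $\{l\}$-cells that had at most $\delta_0\Delta_{\{l\}}$ rows in $\Omega_0$. By (1), this deletes at most $N/4$ rows in total. It leaves at most $N/(\delta_0\Delta_{\{l\}})$ cells for each $l$. Now repeatedly delete any $\{l\}$-cell with fewer than $\delta_0\Delta_{\{l\}}/(4s)$ surviving rows. This deletes at most another $N/4$ rows. The remaining set $\Omega$ is nonempty and satisfies (b).

All families now satisfy
$$e(\mathcal F,\mathcal G)\le\min(\alpha,\beta)\Delta_T\qquad\text{and}\qquad e(\mathcal F,\mathcal G)\le4L_1\max(\alpha,\beta)^{1+\eta/2}\Delta_T.$$
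The first bound follows from (b), and it implies the second if $\max(\alpha,\beta)\ge1$. Otherwise the second follows by rounding $\max(\alpha,\beta)$ up to a power of two. Since $(1+\eta/2)(1-\lambda)=\lambda$, their geometric mean with weights $\lambda$ and $1-\lambda$ gives $e(\mathcal F,\mathcal G)\le4L_1(\alpha\beta)^\lambda\Delta_T$.

Integrate this bound over the level sets of $\phi^\lambda$ and $\psi^\lambda$. We get $\sum_i(\phi_i\psi_i)^\lambda\le4L_1\Delta_TI_\phi I_\psi$, where
$$I_\phi=(\Delta_U/\Delta_T)^\lambda\sum_m\phi_{(m)}^\lambda\big(m^\lambda-(m-1)^\lambda\big),$$
$\phi_{(m)}$ is the $m$-th largest value of $\phi$ on the cells, and $I_\psi$ is defined likewise. We have $\phi_{(m)}\le\Delta_T/(m\Delta_U)$ and $m^\lambda-(m-1)^\lambda\le m^{\lambda-1}$. Hence $I_\phi,I_\psi\le1+\log n$, and (c) follows. ∎

### 2.2 Matrices that Spread Mass

We work with block matrices $X=(X_{ij})_{i,j\in\Omega}$ whose blocks have a common, possibly rectangular, size. Let $|X|$ be the nonnegative matrix of spectral norms $\|X_{ij}\|$, so that $|XY|\le|X||Y|$ entrywise. Let $\|X\|_+$ be the largest row or column sum of $|X|$. This norm is submultiplicative and bounds $\||X|\|_{a\to a}$ for all $a\in[1,\infty]$.

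Call $X$ *$T$-local* if $X_{ij}=0$ whenever $i$ and $j$ lie in different $T$-cells. For such $X$, define
$$\|X\|_T=\max\Big\{\|X\|_+,\ \Delta_T^{2\gamma}\,\||X|\|_{u\to u'}\Big\},\qquad\text{where }\gamma=\gamma_{|T|},\quad\frac1u=\frac12+\gamma,\quad\frac1{u'}=\frac12-\gamma .$$
This norm is invariant under transposition. By the Riesz–Thorin theorem,
$$\||X|\|_{a\to b}\le\|X\|_T\,\Delta_T^{1/b-1/a}\tag{2}$$
whenever $(1/a,1/b)$ lies in the triangle with vertices $(0,0)$, $(1,1)$ and $(\frac12+\gamma,\frac12-\gamma)$.

**Lemma 2.3.**

*(i) If $X$ is $T$-local and all its blocks have norm at most $M/\Delta_T$, then $\|X\|_T\le M$.*

*(ii) If $X,Y$ are $T$-local, then $\|XY\|_T\le\min\{\|X\|_T\|Y\|_+,\ \|X\|_+\|Y\|_T\}$.*

*(iii) Let $U,V\subsetneq T$ with $U\cup V=T$. If $X$ is $U$-local and $Y$ is $V$-local, then $\|XY\|_T\le L\|X\|_U\|Y\|_V$.*

*(iv) If $X$ is square and $T$-local, then each block row of $X^t$ has spectral norm at most $2\|X\|_T^t\Delta_T^{-1/2}$.*

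*Proof.* For (i), we have $\|X\|_+\le M$ and $\||X|\|_{1\to\infty}\le M/\Delta_T$. Interpolate between the $2\to2$ and $1\to\infty$ bounds. Part (ii) is immediate from the definitions.

For (iii), assume $\|X\|_U=\|Y\|_V=1$. Then $XY$ is $T$-local and $\|XY\|_+\le1$. Put $\gamma=\gamma_{|T|-1}$, $1/v=\frac12-\gamma$ and $1/u=\frac12+\gamma_{|T|}$, so that
$$1/u=1/v+2\gamma\lambda\qquad\text{and}\qquad2/v+2\gamma=1.$$
Take $f,g\ge0$ with $\|f\|_u^u=\|g\|_u^u=\Delta_T$, and set $F=|X|^\top f$ and $G=|Y|g$. By duality and scaling, it suffices to prove $\sum_iF_iG_i\le L\Delta_T$.

For a $U$-cell $c$, let $\phi(c)=\Delta_U^{-1}\sum_{i\in c}f_i^u$. These numbers sum to $\Delta_T/\Delta_U$. Let $1/a=\frac12+\gamma$, so $a\le u$. Locality, (2) and Hölder's inequality give
$$\|F1_c\|_v\le\Delta_U^{1/v-1/a}\|f1_c\|_a\le\Delta_U^{1/v-1/u}\|f1_c\|_u=\Delta_U^{1/v}\phi(c)^{1/u}.$$
Thus $F_i=\phi_i^{1/u}\tilde F_i$, where $\sum_{i\in c}\tilde F_i^v\le\Delta_U$ for each $c$. In particular $\sum_i\phi_i\tilde F_i^v\le\Delta_T$. Define $\psi$ and $\tilde G$ in the same way from $g$ and the $V$-cells. Then
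$$F_iG_i=(\phi_i\tilde F_i^v)^{1/v}\,(\psi_i\tilde G_i^v)^{1/v}\,\big((\phi_i\psi_i)^\lambda\big)^{2\gamma}.$$
Hölder's inequality and Lemma 2.2(c) bound the sum over $i$ by $L^{2\gamma}\Delta_T\le L\Delta_T$.

For (iv), let $\rho=(1-2\gamma_{|T|})/(1+2\gamma_{|T|})$. Bound (2) applies at $(z,\rho z)$ for all $0\le z\le\frac12$. Applying it $t$ times gives
$$\||X|^t\|_{2\to b}\le\|X\|_T^t\,\Delta_T^{1/b-1/2},\qquad 1/b=\rho^t/2\le\log^{-2}d.$$
Here $\Delta_T^{1/b}\le2$. Since $\|\cdot\|_\infty\le\|\cdot\|_b$, each row of $|X|^t$ has Euclidean norm at most the stated bound. That Euclidean norm dominates the spectral norm of the corresponding block row of $X^t$. ∎

### 2.3 Bounding the Projection

Let $h=1+sr$ and $\mathcal H=(\mathbb R^h)^\Omega$. A *system on $Z\subseteq\Omega$* is a linearly independent family of subspaces $E_{l,c}\subseteq\mathcal H$, one for each $l\in[s]$ and each $\{l\}$-cell $c\subseteq Z$, such that $E_{l,c}$ is supported on $c$ and has dimension at most $r$.

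Given a system, let $P_T$ be the orthogonal projection onto $W_T=\sum_{l\in T}\sum_cE_{l,c}$. Define symmetric matrices $D_T$ recursively by
$$P_T=\sum_{U\subseteq T}D_U .$$
Both $P_T$ and $D_T$ are $T$-local and vanish outside $Z\times Z$. The *scores* of row $i$ are
$$\omega_{T,i}=\Delta_T\operatorname{tr}\,(D_T^{2t})_{ii}\ge0 .$$
Set $e_1=b_1=2$, and for $m\ge2$ set $e_m=8t\,b_{m-1}$ and $b_m=14t^2b_{m-1}$.

The next lemma shows that a uniform bound on the scores controls the projections. It also shows that the average score is then well below the uniform bound.

**Lemma 2.4.** *Let $M\ge rL$. Suppose a system on $Z$ has $\omega_{T,i}\le M^{e_{|T|}}$ for all $T$ and $i$. Then for all $T$,*
$$\|D_T\|_T\le M^{b_{|T|}}\qquad\text{and}\qquad\sum_i\omega_{T,i}\le M^{e_{|T|}-1}|Z| .$$

*Proof.* Identify $\mathcal H^s$ with $(\mathbb R^{hs})^\Omega$. Let $\Pi_T$ be the orthogonal projection onto the tuples $(f_1,\dots,f_s)$ with $f_l\in W_{\{l\}}$ for $l\in T$ and $f_l=0$ otherwise. Thus $\Pi_T=\sum_{l\in T}\Pi_{\{l\}}$.

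We use induction on $|T|$. Along with the two claims, we construct $T$-local matrices $B_T,G_T:\mathcal H^s\to\mathcal H$ such that
$$B_T^\top B_T=\Pi_T,\qquad B_TB_T^\top=P_T,\qquad B_T=\sum_{U\subseteq T}G_U,\qquad\|G_T\|_T\le M^{b_{|T|}}.\tag{3}$$
Since $d$ is large, $M\ge\max\{4^s,16t,4hs\}$. We also use the fact that every block of a positive semidefinite matrix has norm at most the largest trace of a diagonal block.

*Base case.* For $T=\{l\}$, let $B_T=G_T$ send $(f_1,\dots,f_s)$ to $P_Tf_l$. Here $D_T^{2t}=P_T$, so the blocks of $P_T$ have norm at most $M^2/\Delta_T$. Lemma 2.3(i) gives both norm bounds. By Lemma 2.2(b), at most $L|Z|/\Delta_T$ of the $T$-cells lie in $Z$. Hence $\sum_i\omega_{T,i}=\Delta_T\dim W_T\le rL|Z|\le M|Z|$.

*Cancellation.* Let $|T|=m\ge2$ and $\beta=M^{b_{m-1}}\ge M^2$. Put
$$C=\sum_{U\subsetneq T}G_U,\qquad Q=\sum_{U\subsetneq T}D_U .$$
Then $\|C\|_+$ and $\|I-Q\|_+$ are at most $2^s\beta\le\beta^2$.

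Apply Möbius inversion to the first two identities in (3) and to $P_{T'}^2=P_{T'}$. For every nonempty $T'\subsetneq T$, this gives
$$\sum_{U\cup V=T'}G_U^\top G_V=\begin{cases}\Pi_{T'}&|T'|=1\\0&|T'|>1,\end{cases}\qquad\sum_{U\cup V=T'}G_UG_V^\top=\sum_{U\cup V=T'}D_UD_V=D_{T'} .$$
Write $\sum^*$ for the sum over pairs $U,V\subsetneq T$ with $U\cup V=T$. Expanding products, we obtain
$$X_1:=C^\top C-\Pi_T={\sum}^*G_U^\top G_V,$$
$$X_2:=CC^\top-Q={\sum}^*G_UG_V^\top,$$
$$X_3:=Q^2-Q={\sum}^*D_UD_V .$$
These matrices are symmetric and vanish outside $Z\times Z$. By Lemma 2.3(iii), each has $\|X_j\|_T\le4^sL\beta^2\le\beta^3$.

*Polar decomposition.* We have $C=P_TC\Pi_T$. By linear independence, $P_T$ and $\Pi_T$ have the same rank on each $T$-cell. So on each cell, $C$ maps between two spaces of equal dimension. It is therefore an isometry between them composed with $(C^\top C)^{1/2}$, even if it is singular. This gives a $T$-local $B_T$ satisfying the first two identities of (3), with
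$$C=B_T(I+X_1)^{1/2}.$$
Set $G_T=B_T-C$ and $H=B_TX_1B_T^\top$. Then $CC^\top=P_T+H$, and so
$$D_T=P_T-Q=X_2-H.\tag{4}$$

*The average score.* By Lemma 2.3(iv), both $\operatorname{tr}X_1^{2t}$ and $\operatorname{tr}X_2^{2t}$ are at most $4hs\,\beta^{6t}|Z|/\Delta_T$. The matrices $H$ and $X_1$ have the same nonzero eigenvalues. Applying the triangle inequality for the Schatten $2t$-norm to (4) gives
$$\sum_i\omega_{T,i}=\Delta_T\operatorname{tr}D_T^{2t}\le4^t\cdot4hs\,\beta^{6t}|Z|\le\beta^{8t}|Z|/M .$$
This is the second claim, because $\beta^{8t}=M^{e_m}$.

*The norm of $D_T$.* The hypothesis on the scores and Lemma 2.3(i) give $\|D_T^{2t}\|_T\le\beta^{8t}$. Since $P_TQ=QP_T=Q$, we have $D_T^2-D_T=X_3$ and $D_T^jX_3=(I-Q)^jX_3$. Telescoping gives
$$D_T=D_T^{2t}-\sum_{j=0}^{2t-2}(I-Q)^jX_3 .$$
By Lemma 2.3(ii), $\|D_T\|_T\le\beta^{8t}+2t\beta^{4t-1}\le2\beta^{8t}$. This proves the first claim. With (4), it also gives $\|H\|_T\le\beta^{9t}$.

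*The norm of $G_T$.* Let $g$ be the Taylor polynomial of degree $2t-1$ of $(1+z)^{-1/2}-1$ at $0$. It has no constant term, and its coefficients have absolute value at most $1$. Define $\chi$ by
$$1-\sqrt{1+z}=\sqrt{1+z}\,g(z)+z^{2t}\chi(z).$$
The function $\chi$ is analytic in the unit disk and continuous on its closure. On the unit circle and on $[1,\infty)$, direct estimation gives $|\chi|\le1+2\sqrt2\,t\le4t$. By the maximum principle, $|\chi|\le4t$ on all of $[-1,\infty)$, which contains the spectrum of $X_1$. Since $B_TX_1^t=H^tB_T$,
$$G_T=B_T\big(I-(I+X_1)^{1/2}\big)=C\,g(X_1)+H^tB_T\,\chi(X_1)\,X_1^t .$$
By Lemma 2.3(ii), the first term has $T$-norm at most $\beta^2\cdot2t\,\beta^{6t-3}\le\beta^{6t}$. The second term is $T$-local. By Lemma 2.3(iv), applied to $H$ and $X_1$, its blocks have norm at most
$$2\beta^{9t^2}\cdot4t\cdot2\beta^{3t}/\Delta_T\le\beta^{13t^2}/\Delta_T.$$
Lemma 2.3(i) now gives $\|G_T\|_T\le\beta^{14t^2}=M^{b_m}$, which completes the induction. ∎

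### 2.4 Choosing the Row Weights

We now build a system from the given rows. Fix $\zeta>0$ and define
$$F_i\mathbf x=\big(\langle\mathbf a_i,\mathbf x\rangle,\ \zeta x_{1,j_1(i)},\dots,\zeta x_{s,j_s(i)}\big)\in\mathbb R^h .$$
For an $\{l\}$-cell $c$ with label $j$, let $E_{l,c}$ consist of the vectors $(F_i\mathbf x)_{i\in\Omega}$ with $\mathbf x$ supported on the block $x_{l,j}$. Because $F_i\mathbf x$ lists the variables read by row $i$, these subspaces have the following property.

(∗) *If a sum of vectors $f_{l,c}\in E_{l,c}$ vanishes at row $i$, then $f_{l,c}=0$ whenever $i\in c$.*

In particular, they form a system on $\Omega$. For $w\in(0,\infty)^\Omega$, multiplying block $i$ by $w_i$ gives another system $(wE_{l,c})$. In terms of its scores, set
$$\xi_i(w)=\max_T\omega_{T,i}^{1/e_{|T|}} .$$

**Lemma 2.5.** *There is $w\in(0,\infty)^\Omega$ with $\xi_i(w)\le2rL$ for all $i$.*

*Proof.* The map $\xi$ is continuous. Since $\|D_T\|\le2^s$, its coordinates are bounded by a number $\Xi$ independent of $w$. For each positive integer $\nu$, Brouwer's theorem on $[0,\Xi]^\Omega$ gives $z^\nu$ with
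$$z^\nu=\xi(w^\nu),\qquad w^\nu_i=\exp(-\nu z^\nu_i).$$
Pass to a subsequence along which $z^\nu\to z$. Let $\mu=\max_iz_i$ and $Z=\{i:z_i=\mu\}$. It suffices to prove $\mu\le rL$, so suppose $\mu>rL$.

Consider the system on $Z$ formed by the spaces $w^\nu E_{l,c}$ with $c\subseteq Z$. Mark its projections and scores with a superscript $Z$. We claim that
$$\omega_{T,i}-\omega^Z_{T,i}\to0\qquad\text{for all $T$ and all }i\in Z.\tag{5}$$

This is trivial if $Z=\Omega$. Otherwise, $w_i^\nu/w_j^\nu\to0$ for $i\in Z$ and $j\notin Z$. Let $W'$ be the sum of the unweighted spaces $E_{l,c}$ with $l\in T$ and $c\not\subseteq Z$. By (∗), restriction to $Z^c$ is injective on $W'$. Hence, uniformly over $f\in W'$,
$$\|1_Zw^\nu f\|_2\le o(1)\,\|1_{Z^c}w^\nu f\|_2 .$$
The range of the orthogonal projection $P_T-P_T^Z$ consists of the vectors $g=(I-P_T^Z)w^\nu f$ with $f\in W'$. Such a $g$ agrees with $w^\nu f$ outside $Z$, and $\|1_Zg\|_2\le\|1_Zw^\nu f\|_2$. Therefore $\|1_Z(P_T-P_T^Z)\|\to0$. So $D_T$ is the sum of $D_T^Z$, a bounded matrix supported on $Z^c\times Z^c$, and a matrix tending to zero. Taking $2t$-th powers proves (5).

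Fix $0<\mu_-<\mu<\mu_+$. By (5), for large $\nu$ every $i\in Z$ satisfies
$$\mu_-\le\max_T(\omega^Z_{T,i})^{1/e_{|T|}}\le\mu_+.$$
The scores $\omega^Z_{T,i}$ vanish for $i\notin Z$. So Lemma 2.4 applies to the system on $Z$ with $M=\mu_+$, and gives
$$|Z|\le\sum_{i\in Z}\sum_T\frac{\omega^Z_{T,i}}{\mu_-^{e_{|T|}}}\le2^s\Big(\frac{\mu_+}{\mu_-}\Big)^{e_s}\frac{|Z|}{\mu_+}.$$
Letting $\mu_\pm\to\mu$ yields $\mu\le2^s\le rL$, a contradiction. ∎

*Proof of Theorem 2.1.* Take $w$ from Lemma 2.5 and apply Lemma 2.4 with $M=2rL$. The projection $P=P_{[s]}=\sum_TD_T$ satisfies
$$\|P\|_+\le R_1:=2^s(2rL)^{b_s}.$$
Since $b_s=O((\log\log d)^{2s-2})$, we have $2R_1\le R$. Every entry of $|D_T|$ is at most $\|D_T\|_T\Delta_T^{-2\gamma_{|T|}}$. Hence for every $i$,
$$\|P_{ii}\|\le R_1d^{-\tau\gamma_s}\le\tfrac12 .$$

Let $i$ be a row of largest weight. For every $\mathbf x$, the vector $(w_jF_j\mathbf x)_j$ is fixed by $P$. Reading this identity at row $i$ and dividing by $w_i$ gives
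$$\|F_i\mathbf x\|_2\le\tfrac12\|F_i\mathbf x\|_2+R_1\max_{j\ne i}\|F_j\mathbf x\|_2 .$$
The number $R_1$ does not depend on $\zeta$. Let $\zeta\to0$ along a sequence on which $i$ is constant. Then $|\langle\mathbf a_i,\mathbf x\rangle|\le R\max_{j\ne i}|\langle\mathbf a_j,\mathbf x\rangle|$ for all $\mathbf x$, so $\mathbf a_i$ is $R$-spanned by the other rows. ∎

From now on $n$ is arbitrary again, and $D=\lceil d^{1+\tau}\rceil$. In any list of rows, Theorem 2.1 applies to those that are not $R$-spanned by the rest of the list, and shows that there are fewer than $D$ of them.

**Corollary 2.6.** *In the setting of Theorem 2.1, more than half of any list of $2D$ rows are $R$-spanned by the rest of the list.*

*Proof of Theorem 1.2.* Assign each row to an $s$-set containing its support. In each group, keep a $2$-approximate barycentric spanner. This is a set of at most $s$ rows that expresses every row of the group with coefficients in $[-2,2]$, and it can be found in polynomial time [AK08]. At most $sd^s$ rows remain.

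Now use Corollary 2.6 with $r=1$ and with $\tau/2$ in place of $\tau$. Draw $2D$ of the remaining rows independently and uniformly. By symmetry, the last one is $R$-spanned by the others with probability at least $1/2$. So a sample of $2D-1$ rows $R$-spans at least half of the remaining rows in expectation. Add the sample to $\mathbf A'$, find the rows it $R$-spans by linear programming, and remove them.

After $O(\log d)$ rounds no row remains, with probability at least $1/2$. Otherwise we restart. The output has $O(d^{1+\tau/2}\log d)\le d^{1+\tau}$ rows. It $2sR$-spans every row of $\mathbf A$, and $2sR\le\exp((\log\log d)^{2s+2})$. ∎

## 3 $\ell_p$ Regression for Sparse and Noisy Low-Rank Matrices

The cells and weights of Section 2 are used only in the analysis. The algorithm needs only sensitivities.

> **Algorithm 1: Repeated halving by sensitivity**
>
> **Input:** $\mathbf A$, $\mathbf b$ and a target size $m$. **Output:** a sampling matrix $\mathbf T$.
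>
> 1. Set $\mathbf T\gets\mathbf I_n$.
> 2. While $\mathbf T$ has $n'>m$ rows:
>    - Compute estimates $\tilde\sigma_i\in[\sigma_i,2\sigma_i]$ of the sensitivities of $\mathbf T[\mathbf A\mid\mathbf b]$.
>    - Let $I$ be the $\lceil n'/2\rceil$ rows with the smallest estimates.
>    - For each $i\in I$ independently, delete row $i$ of $\mathbf T$ with probability $1/2$, and otherwise multiply it by $2^{1/p}$.
> 3. Return $\mathbf T$.

We first bound the sensitivities.

**Lemma 3.1.** *Let $\mathbf S$ be $(s,r)$-sparse on $d$ blocks, with $d,r,R$ as in Theorem 2.1. Suppose $\operatorname{col}\mathbf A\subseteq\operatorname{col}\mathbf S+\operatorname{col}\mathbf K$, where $\mathbf K$ has rank at most $k$. Then for every $N$, the $N$-th largest sensitivity of $\mathbf A$ is at most $\Gamma/N$, where*
$$\Gamma=2(12R)^p(D+k^{p/2}).$$

*Proof.* Keep only the $N$ rows of largest sensitivity. This cannot decrease their sensitivities, so it suffices to find one row of the submatrix with sensitivity at most $\Gamma/N$. We may assume $N\ge4D$, since sensitivities are at most $1$.

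We claim that every set $J$ of at least $N/2$ rows contains a row $i$ with
$$\mathbf s_i=\sum_{j\in J\setminus\{i\}}y_j\mathbf s_j,\qquad\|y\|_1\le R,\qquad\|y\|_\infty\le8RD/N,\tag{6}$$
where $\mathbf s_j$ is the $j$-th row of $\mathbf S$. Take a uniformly random $2D$-subset of $J$. By Corollary 2.6, there is an $i$ that, conditioned on belonging to the subset, is $R$-spanned by the rest of it with probability at least $1/2$. Average the resulting representations over this event. Given the event, a fixed $j\ne i$ belongs to the subset with probability at most $4D/|J|\le8D/N$. This proves (6).

Apply (6) in $\lceil N/4\rceil$ rounds, obtaining distinct rows $i$ and vectors $y^{(i)}$. In each round, $J$ consists of the rows $j$ that have not yet been chosen and whose load $\sum_i|y^{(i)}_j|$ is below $4R$. Before any round, fewer than $N/4$ rows have been chosen and fewer than $N/16$ have load at least $4R$. Thus $|J|\ge N/2$ throughout.

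Let $Y$ have rows $\mathbf e_i-y^{(i)}$. Its absolute row sums are at most $R+1$ and its absolute column sums are at most $5R+1$, so $\|Y\|_{p\to p}\le6R$. Since $Y\mathbf S=0$, the matrix $Y\mathbf A$ has rank at most $k$. By Theorem 1.6, some chosen row $i$ satisfies
$$|f_i-\langle y^{(i)},f\rangle|^p\le\frac{4k^{p/2}}N(6R)^p\|f\|_p^p\qquad\text{for all }f\in\operatorname{col}\mathbf A .$$
By Hölder's inequality,
$$|\langle y^{(i)},f\rangle|^p\le\|y^{(i)}\|_1^{p-1}\|y^{(i)}\|_\infty\|f\|_p^p\le\frac{8R^pD}{N}\|f\|_p^p.$$
Together these give $|f_i|^p\le(\Gamma/N)\|f\|_p^p$. ∎

Next we bound the error of one round. This lemma does not use sparsity.

**Lemma 3.2.** *Let $\mathbf A$ have at most $n$ rows, and let $I$ be a set of rows with sensitivities at most $\rho^p$, where $0<\rho\le1$. For independent uniform signs $\epsilon_i$, with probability at least $1-n^{-10}$,*
$$\Big|\sum_{i\in I}\epsilon_i|f_i|^p\Big|\le O(\rho\log^{3/2}n)\,\|f\|_p^p\qquad\text{for all }f\in\operatorname{col}\mathbf A .$$

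*Proof.* Let $\mathcal B$ be the $\ell_p$ unit ball of $\operatorname{col}\mathbf A$.

*Nets.* Fix $\alpha\in(0,1]$ and $f\in\mathcal B$. We build a list of constraints that $f$ satisfies, starting from the empty list. Let $g$ be the unique vector of least $\ell_p$ norm in $\operatorname{col}\mathbf A$ that satisfies the current list. Then $g\in\mathcal B$. If $|g_i-f_i|>\alpha\rho$ for some $i\in I$, round $f_i$ toward zero to a multiple $v$ of $\alpha\rho/4$. Add the constraint that coordinate $i$ lies within $\alpha\rho/4$ of $v$.

The new minimizer $g'$ has $|g_i'-g_i|\ge\alpha\rho/2$, so the sensitivity bound gives $\|g'-g\|_p\ge\alpha/2$. The midpoint of $g$ and $g'$ satisfies the old list. Clarkson's inequality therefore gives
$$\|g\|_p^p+(\alpha/4)^p\le\Big\|\frac{g+g'}2\Big\|_p^p+\Big\|\frac{g-g'}2\Big\|_p^p\le\frac{\|g\|_p^p+\|g'\|_p^p}2 .$$
So the process stops within $(4/\alpha)^p$ steps. There are at most $9n/\alpha$ possible constraints, and the list determines $g$.

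Taking $\alpha=2^{-j}$ for $0\le j\le J:=\lceil\log_2n\rceil$, we obtain sets $\mathcal N_j\subseteq\mathcal B$ with $\log|\mathcal N_j|=O(2^{jp}\log n)$. Each $f\in\mathcal B$ has an approximation $f^j\in\mathcal N_j$ with $|f_i-f_i^j|\le2^{-j}\rho$ on $I$, and $f^0=0$.

*Chaining.* For $i\in I$ and $j<J$, put
$$\delta_{ij}=|f_i^{j+1}|^p-|f_i^j|^p,\qquad\mu_{ij}=\max(|f_i^j|,|f_i^{j+1}|).$$
Then $|\delta_{ij}|\le2p\rho2^{-j}\mu_{ij}^{p-1}$ and $\sum_i\mu_{ij}^p\le2$. Call $i$ *small at level $j$* if $\mu_{ij}\le2^{1-j}$. This depends only on the pair $(f^j,f^{j+1})$.

The small coordinates satisfy $\sum_i\delta_{ij}^2=O(\rho^22^{-jp})$. Apply Hoeffding's inequality and a union bound over all levels and all pairs in $\mathcal N_j\times\mathcal N_{j+1}$. With the stated probability, the sum of $\epsilon_i\delta_{ij}$ over the small coordinates is $O(\rho\sqrt{\log n})$ for every $f$ and $j$.

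If $i$ is not small at level $j$, then $|f_i|>2^{-j}$ and $\mu_{ij}\le2|f_i|$. All such terms together contribute at most
$$\sum_i\ \sum_{j:\,2^{-j}<|f_i|}2^pp\,\rho\,2^{-j}|f_i|^{p-1}=O(\rho).$$
Finally, $\sum_{i\in I}\big||f_i|^p-|f_i^J|^p\big|\le np\rho2^{-J}\le p\rho$. Adding these contributions proves the lemma. ∎

*Proof of Theorem 1.1.* By adding zero columns, we may assume that $d$ is large. Use Lemma 3.1 with $r=1$, with $\tau/2$ in place of $\tau$, and with $k+1$ in place of $k$ to account for $\mathbf b$. Then $\Gamma=O(d^\tau(d+k^{p/2}))$. Deleting and rescaling rows preserves the hypotheses of that lemma, so it applies to $\mathbf T[\mathbf A\mid\mathbf b]$ in every round.

Run Algorithm 1 with $m=C_0\Gamma\varepsilon^{-p}\log^{3p/2}n$, for a large constant $C_0$. In a round with $n'$ rows, at least $\lceil n'/2\rceil$ rows have sensitivity at most $2\Gamma/n'$. So every row of $I$ has sensitivity at most $4\Gamma/n'$. By Lemma 3.2, the round changes the $p$-th power of the norm of every vector in the column space by a factor
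$$1\pm O\big((\Gamma/n')^{1/p}\log^{3/2}n\big).$$
By a Chernoff bound, the round leaves at most $7n'/8$ rows, except with probability $n^{-10}$.

With high probability there are thus $O(\log n)$ rounds, and all succeed. Their errors are dominated by a geometric series with sum $O((\Gamma/m)^{1/p}\log^{3/2}n)\le\varepsilon/2$. Hence $\mathbf T$ is an $\varepsilon$-coreset. The algorithm estimates $O(n)$ sensitivities in total, so it runs in polynomial time. ∎

We now prove the lower bound.

*Proof of Theorem 1.3.* Let $\mathbf A$ be the incidence matrix of the complete graph on $d$ vertices, so that $\mathcal E(x):=\|\mathbf Ax\|_p^p=\sum_{u<v}|x_u-x_v|^p$. A coreset with $m$ rows is a weighted graph with at most $m$ edges. Its energy satisfies $\mathcal E'(x)=(1\pm\varepsilon')\mathcal E(x)$ with $\varepsilon'=O(\varepsilon)$. Preserving the rank forces $m\ge d-1$, so we may assume $\varepsilon'\le1/2$.

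In the weighted graph, some vertex $u$ has a neighborhood $N$ with $1\le|N|\le2m/d$. If $|N|>(d-1)/4$, we are done. Otherwise let $\alpha=|N|^{-1/p}$, $x=\mathbf e_u$ and $y=-\alpha1_N$. In any weighted graph, the energy of $x+y$ minus the energies of $x$ and $y$ equals the total weight between $u$ and $N$, multiplied by
$$(1+\alpha)^p-1-\alpha^p\ge\alpha .$$
That weight is $\mathcal E'(x)\ge(d-1)/2$ in the coreset, and $|N|\le(d-1)/4$ in the complete graph. Also $\mathcal E(x),\mathcal E(y)\le d$ and $\mathcal E(x+y)\le2^pd$. Therefore $\alpha(d-1)/4\le\varepsilon'(2^p+2)d$, which gives $|N|=\Omega(\varepsilon^{-p})$. ∎

## 4 Applications to Additive Polynomial Regression

In additive polynomial regression, the response is fitted by a sum of $q$ univariate polynomials of degree less than $d$, one in each feature. The design matrix is $[\mathbf V_1\mid\dots\mid\mathbf V_q]$. It is dense, but each column space $\operatorname{col}\mathbf V_l$ is exponentially close to that of a block-sparse matrix. The proof uses the expansions of the fast multipole method [GR87].

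**Lemma 4.1.** *For every real Vandermonde matrix $\mathbf V\in\mathbb R^{n\times d}$ and integer $r\ge1$, there is a $(1,2r)$-sparse matrix $\mathbf V'$ on $O(d\log d)$ blocks with the following property. Each $v\in\operatorname{col}\mathbf V$ has a $v'\in\operatorname{col}\mathbf V'$ with $\|v-v'\|_\infty\le d2^{-r}\|v\|_\infty$.*

*Proof.* If there are at most $d$ distinct nodes, use their indicator vectors as the columns of $\mathbf V'$. Otherwise choose nodes $z_1,\dots,z_d$ that maximize the absolute Vandermonde determinant. By Cramer's rule, their Lagrange polynomials satisfy $|\ell_j|\le1$ at every node. Write $\ell_j(x)=c_j\pi(x)/(x-z_j)$, where $\pi(x)=\prod_j(x-z_j)$.

Call $z$ a *center* of a set $J\subseteq\mathbb R\setminus\{z_1,\dots,z_d\}$ if, for each $j$, one of the inequalities
$$|x-z|\le|z_j-z|/2,\qquad|z_j-z|\le|x-z|/2$$
holds for all $x\in J$. In either case, $r$ terms of a geometric series approximate $1/(x-z_j)$ on $J$ with relative error $2^{-r}$. So at the nodes in $J$, each $\ell_j$ is within $2^{-r}$ of the span of the $2r$ functions $\pi(x)(x-z)^a$, $-r\le a<r$.

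It therefore suffices to partition $\mathbb R\setminus\{z_1,\dots,z_d\}$ into $O(d\log d)$ sets that have centers. We then use one block for each set and one for each $z_j$. The error bound follows because the Lagrange coefficients of $v$ are at most $\|v\|_\infty$ in absolute value.

Classify a point $x$ by its nearest $z_a$, the sign of $x-z_a$, and the integer $e$ with $2^e\le|x-z_a|<2^{e+1}$. Each nonempty class is an interval of length at most $2^e$ at distance at least $2^e$ from every $z_j$. Its midpoint is thus a center. Call a nonempty class *crowded* if $2^{e-1}<|z_j-z_a|<2^{e+2}$ for some $j$. For a fixed $a$ and sign, merge each maximal run of uncrowded classes with consecutive values of $e$. The merged set has center $z_a$. The number of runs is at most $2d$ plus the number of crowded classes.

To count the crowded classes, charge each to the longest gap between consecutive points of $\{z_1,\dots,z_d\}$ that lies between $z_a$ and $z_j$. This gap has length between $2^{e-1}/d$ and $2^{e+2}$. So a given gap is charged for only $O(\log d)$ values of $e$. For a fixed $e$ and sign, the points $z_a$ with nonempty classes are at least $2^{e+1}$ apart. Only $O(1)$ of them lie within $2^{e+2}$ of the gap. Hence there are $O(d\log d)$ crowded classes. ∎

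*Proof of Theorem 1.4.* We may assume $n\ge d$, since otherwise all rows can be kept. We may also assume that $d$ is large, since the hypothesis bounds $n$ in terms of $d$. Write
$$\mathcal W+\operatorname{col}\mathbf K+\mathbb R\mathbf b=\mathcal W\oplus\mathcal W_1,$$
with $\mathcal W_1\perp\mathcal W$ and $\dim\mathcal W_1\le k+1$. Apply Lemma 4.1 to each $\mathbf V_l$ with $r=\lceil\log_2(n^{10}\kappa)\rceil$, so that $2r\le e^{\sqrt{\log d}}$. The matrix $\mathbf S'=[\mathbf V_1'\mid\dots\mid\mathbf V_q'\mid\mathbf S]$ is $(s+q,2r)$-sparse on $O(d\log d)$ blocks.

Let $\mathbf A'$ have column space $\operatorname{col}\mathbf S'+\mathcal W_1$. Lemma 3.1, with $\tau/2$ in place of $\tau$, applies to $\mathbf T\mathbf A'$ for every sampling matrix $\mathbf T$, and gives $\Gamma=O(d^\tau(d+k^{p/2}))$. By the definition of $\kappa$, every $f\in\operatorname{col}[\mathbf A\mid\mathbf b]$ has an $f'\in\operatorname{col}\mathbf A'$ with
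$$\|f-f'\|_\infty\le d2^{-r}\kappa\|f\|_2\le n^{-8}\|f\|_p .$$

Consider a round of Algorithm 1, and suppose all earlier rounds succeeded in the sense of the proof of Theorem 1.1. Then $\|\mathbf Tf\|_p\ge\|f\|_p/2$. At most $\log_{8/7}n$ rounds have passed, so the entries of $\mathbf T$ are at most $n^3$. It follows that $\|\mathbf T(f-f')\|_p\le n^{-4}\|\mathbf Tf\|_p$, and hence
$$\sigma_i(\mathbf T[\mathbf A\mid\mathbf b])^{1/p}\le2\,\sigma_i(\mathbf T\mathbf A')^{1/p}+n^{-4}.$$
So the $N$-th largest sensitivity in this round is at most $4^p(\Gamma+1)/N$. The proof of Theorem 1.1 used no other property of the matrix, and it applies with $4^p(\Gamma+1)$ in place of $\Gamma$. ∎

Two questions remain open here: whether the assumption on $\kappa$ can be removed, and whether the factor $d^\tau$ in Theorem 1.1 can be made polylogarithmic.
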